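\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\veps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\title{Sharp bounds for the same-type lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c(m,d)$ be the best constant in the same-type lemma for $m$ point sets in $\R^d$. Bukh and Vasileuski showed that $d^{-50d^3}m^{-d^2}\le c(m,d)\le d^dm^{-d}$. We prove that $c(m,d)$ is within a factor $d^{O(d)}$ of $\binom md^{-d}$ for all $m>d\ge2$. In particular, $c(m,d)=\Theta_d(m^{-d^2})$ in every fixed dimension. We also prove that $c(d+1,d)=d^{-\Theta(d)}$, and deduce that $\log(1/c(m,d))$ has order $d\log\binom md$ uniformly in both parameters.
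\end{abstract}

\section{Introduction}

Sets $Y_1,\dots,Y_m\subseteq\R^d$ have the \emph{same-type property} if, whenever $i_1<\dots<i_{d+1}$, all tuples in $Y_{i_1}\times\dots\times Y_{i_{d+1}}$ have one and the same non-zero orientation. Call non-empty finite sets $X_1,\dots,X_m\subset\R^d$ a family in \emph{general position} if they are disjoint and no hyperplane contains $d+1$ points of their union. Let $c(m,d)$ be the largest $c$ such that every such family has subsets $Y_i\subseteq X_i$ with the same-type property and with $|Y_i|\ge c|X_i|$ for all $i$. The same-type lemma of B\'ar\'any and Valtr \cite{bv} asserts that $c(m,d)>0$. It is a standard route to positive-fraction theorems, such as those of Erd\H{o}s--Szekeres and Tverberg type in \cite{bv}.

The original proof gives a bound that is exponentially small in $\binom{m-1}{d}$, and Fox, Pach and Suk \cite{fps} obtained $2^{-O(d^3m\log m)}$. The best previous estimates that we know of are those of Bukh and Vasileuski \cite{bukh}:
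\begin{equation}\label{eq:old}
 d^{-50d^3}m^{-d^2}\le c(m,d)\le d^dm^{-d}.
\end{equation}
For the variant in which all the $Y_i$ are taken from a single set, a polynomial lower bound appears in \cite{ms}, and Rubin \cite{rubin1} independently reached the exponent $d^2$ using simplicial partitions. He later extended the argument of \cite{bukh} to semialgebraic relations \cite{rubin2}.

Our main result closes the gap between the exponents in \eqref{eq:old}, and also finds the dependence on the dimension.

\begin{theorem}\label{thm:main}
For all $m>d\ge2$,
\[
 (80d^5)^{-d}\binom md^{-d}\le c(m,d)\le(40d^8)^{d}\binom md^{-d}.
\]
\end{theorem}

So $c(m,d)=\Theta_d(m^{-d^2})$ for fixed $d$. The construction behind the upper bound is simple: all sets but one are single points, and the last set has a point in each cell of the arrangement that they span. The lower bound takes more work. It ends with the Local Lemma argument of \cite{bukh}, but uses random simplices in place of polynomial partitions. Its main ingredient is a fractional Helly theorem for hyperplane transversals whose loss is only polynomial in $d$ (Lemma~\ref{lem:helly}).

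For $m=d+1$, Theorem~\ref{thm:main} raises the lower bound from $d^{-O(d^3)}$ to $d^{-O(d)}$, but its upper bound exceeds $1$. A second construction shows that $d^{-O(d)}$ is of the correct form.

\begin{theorem}\label{thm:few}
For all $m>d\ge2$,
\[
 c(m,d)\le\bigl(1-(d+1)^{-2/d}\bigr)^{d/2}\le\Bigl(\frac{2\ln(d+1)}{d}\Bigr)^{d/2}.
\]
\end{theorem}

\begin{corollary}\label{cor}
For all $m>d\ge2$ we have $c(m,d)=\binom md^{-\Theta(d)}$, with absolute implied constants. If $m-d\to\infty$, then $c(m,d)=\binom md^{-(1+o(1))d}$ uniformly in $d$.
\end{corollary}

\section{Preliminaries}

\paragraph{Orientations and transversals.}
A \emph{transversal} of a family of sets is a hyperplane that meets each of them. The following criterion is standard; compare \cite{bv,bukh}.

\begin{lemma}\label{lem:criterion}
Non-empty sets $Y_1,\dots,Y_{d+1}\subseteq\R^d$ have the same-type property if and only if their convex hulls have no transversal.
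\end{lemma}
\begin{proof}
The orientation is the sign of a determinant that is affine in each point. So it is constant and non-zero on $\prod Y_i$ exactly when this is true on $\prod\conv Y_i$. The latter set is connected, so this happens exactly when the determinant has no zero there.
\end{proof}

\paragraph{Random simplices.}
The next lemma is a fractional form of Matou\v{s}ek's simplicial partition theorem \cite{partition}. We prove it because we need its dependence on $d$.

\begin{lemma}\label{lem:simplex}
Let $d\ge2$ and $0<\veps\le1/3$, and let $\mu$ be an absolutely continuous probability measure on $\R^d$ with bounded support. There is a random closed simplex $K$, taking finitely many values, such that always $\mu(K)\ge(\veps/8d^2)^d$, and every hyperplane meets $K$ with probability at most $\veps$.
\end{lemma}

We use Clarkson's bottom-vertex triangulation \cite{clarkson}; see also \cite[Section 6.5]{lectures}. Fix a simplex $\Sigma$ containing the support of $\mu$. A finite list $\mathcal R$ of hyperplanes cuts $\Sigma$ into $d$-dimensional polytopes. Write $v(F)$ for the lexicographically least point of a polytope $F$. For each of the polytopes $F_d$, and each chain of faces $F_d\supset\dots\supset F_0$ with $\dim F_j=j$ and $v(F_j)\notin F_{j-1}$, take the open simplex with vertices $v(F_d),\dots,v(F_0)$. Let $\mathcal T(\mathcal R)$ be the set of these simplices. They are disjoint, they avoid the hyperplanes of $\mathcal R$, and they cover $\Sigma$ up to a null set. Put $D=d(d+3)/2$.

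\begin{lemma}\label{lem:triangulation}
We have $|\mathcal T(\mathcal R)|\le(2|\mathcal R|+2d+2)^d$. For each $\Delta\in\mathcal T(\mathcal R)$ there is a sublist $\mathcal B$ of length at most $D$ such that $\Delta\in\mathcal T(\mathcal R')$ whenever $\mathcal B\subseteq\mathcal R'\subseteq\mathcal R$.
\end{lemma}
\begin{proof}
Given a chain, choose $G_1,\dots,G_d$ among $\mathcal R$ and the facet hyperplanes of $\Sigma$ so that $F_{j-1}=F_j\cap G_j$. The $G_j$ determine all the flats $\aff F_j$. If we also know on which side of $G_j$ the face $F_j$ lies, then we can recover $F_0,F_1,\dots,F_d$ in turn. This proves the first claim.

The points of $\aff F_j$ that lexicographically precede $v(F_j)$ form a convex set disjoint from $F_j$. By Helly's theorem, at most $j$ of the inequalities defining $F_d$ suffice to exclude all these points. Let $\mathcal B$ consist of the members of $\mathcal R$ needed for these inequalities and for $G_1,\dots,G_d$. Then $|\mathcal B|\le\sum_{j=1}^d(j+1)=D$. If $F_d'\supseteq F_d$ is the polytope cut out by $\mathcal R'$, then its faces $F_d'\cap\aff F_j$ form a chain that yields the same simplex.
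\end{proof}

We also use the minimax theorem in the following form \cite{fan}. Suppose that $P$ is a compact convex set, $Q$ is a convex set, and $f\colon P\times Q\to\R$ is affine in each variable and upper semicontinuous in the first. Then $\inf_Q\max_Pf=\max_P\inf_Qf$.

\begin{proof}[Proof of Lemma~\ref{lem:simplex}]
Put $t=\lfloor2D/\veps\rfloor$ and $\veps'=2D/(t+1)<\veps$. Let $\nu$ be any probability measure on the compact space of hyperplanes meeting $\Sigma$. Write $\nu[K]$ for the measure of the hyperplanes that meet $K$.

Sample $x$ from $\mu$ and $H_1,\dots,H_{t+1}$ from $\nu$, all independently. Almost surely $x$ lies in a simplex of $\mathcal T(H_1,\dots,H_{t+1})$. By Lemma~\ref{lem:triangulation}, there are at most $D$ indices $i$ for which deleting $H_i$ changes the simplex containing $x$. If $H_{t+1}$ meets the simplex of $\mathcal T(H_1,\dots,H_t)$ containing $x$, then $t+1$ is such an index. By symmetry, this has probability at most $D/(t+1)$. Hence some list $\mathcal R$ of length $t$ satisfies
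\[
 \sum_{\Delta\in\mathcal T(\mathcal R)}\mu(\Delta)\,\nu[\Delta]\le\veps'/2.
\]
The simplices with $\nu[\Delta]\le\veps'$ therefore carry at least half of $\mu$, and one of them has
\[
 \mu(\Delta)\ge\tfrac12(2t+2d+2)^{-d}\ge\tfrac12(5.5d^2/\veps)^{-d}>(\veps/8d^2)^d.
\]
Let $\mathcal K$ be the set of closed simplices $K\subseteq\Sigma$ with $\mu(K)\ge(\veps/8d^2)^d$. Shrinking $\Delta$ slightly, we get $K\in\mathcal K$ with $\nu[K]\le\veps'$.

Now let $P$ be the set of all the measures $\nu$, with the weak topology, and let $Q$ be the set of finitely supported distributions $\pi$ on $\mathcal K$. The function $f(\nu,\pi)=\sum_K\pi(K)\nu[K]$ is upper semicontinuous in $\nu$, since the hyperplanes meeting $K$ form a closed set. We have shown that $\max_P\inf_Qf\le\veps'$. So some $\pi$ satisfies $f(\nu,\pi)\le\veps$ for all $\nu$, and in particular for all point masses.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: the lower bound}

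We shall pick a random simplex for each $X_i$, and we need $d+1$ of these simplices to be unlikely to have a transversal.

\begin{lemma}\label{lem:helly}
Let $d\ge2$ and $0<\veps\le1/(2d^4)$. Let $K_1,\dots,K_{d+1}$ be independent random closed simplices in $\R^d$, each taking finitely many values. Suppose that every hyperplane meets each $K_i$ with probability at most $\veps$. Then $K_1,\dots,K_{d+1}$ have a transversal with probability at most $3(d+1)\veps$.
\end{lemma}

Results of this kind go back to Alon and Kalai \cite{ak}. Moving a transversal until it passes through $d$ vertices gives such a bound with $d^{O(d)}$ in place of $3(d+1)$, which would cost a factor $d^{O(d^2)}$ in Theorem~\ref{thm:main}. To avoid this loss, we count only the local minima of a linear function on the space of transversals. We control their number by a sweep in the manner of piecewise linear Morse theory \cite{banchoff}.

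\paragraph{The space of transversals.}
Let $A$ be a real affine space of dimension $k$. A finite indexed family $\Phi$ of affine functions on $A$ is \emph{generic} if any $k$ or fewer of them have independent linear parts, and no $k+1$ of them have a common zero. A \emph{vertex} of $\Phi$ is the common zero of $k$ of its members. A \emph{height function} is an affine function $h$ that takes distinct values at the vertices, and is non-constant on the common zero set of any fewer than $k$ members. Almost every affine function is a height function. We fix one, together with a number $L$ that exceeds $|h|$ at every vertex.

These notions survive two kinds of restriction. On the common zero set of two members of $\Phi$, the other members form a generic family and $h$ is a height function. On each of the hyperplanes $\{h=\pm L\}$, the family $\Phi$ is generic.

For a non-empty $V\subseteq\Phi$ put
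\[
 T(V)=\Bigl\{u\in A:\min_{\phi\in V}\phi(u)\le0\le\max_{\phi\in V}\phi(u)\Bigr\}.
\]
Given disjoint non-empty $V_1,\dots,V_j\subseteq\Phi$, write $T_J=\bigcap_{i\in J}T(V_i)$ for $J\subseteq[j]$, with $T_\emptyset=A$, and write $T=T_{[j]}$. Let $\beta(Z)$ be the number of connected components of a set $Z$, and let $\lambda(Z)$ be the number of local minima of $h$ on $Z$.

When $j=k$, call $u$ a \emph{saddle} if there are distinct $i,i'\in[k]$ and distinct $\phi,\phi'\in V_i$ such that
\[
 u\text{ is a local minimum of $h$ on }T_{[k]\setminus\{i,i'\}}\cap\{\phi=\phi'=0\},\quad\text{and}\quad u\in T(V_{i'}).
\]

\begin{lemma}\label{lem:sweep}
Let $j\ge k\ge1$.
\begin{enumerate}
\item[(i)] Every local minimum of $h$ on $T$ is a local minimum on some $T_J$ with $|J|=k$.
\item[(ii)] $\beta(T)\le\lambda(T)+\beta(T\cap\{h=-L\})$.
\item[(iii)] If $j=k$ and there are $s$ saddles, then $\lambda(T)\le1+s+\beta(T\cap\{h=L\})$.
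\end{enumerate}
\end{lemma}
\begin{proof}
Consider the arrangement of the zero sets of the functions in $V_1\cup\dots\cup V_j$. The set $T$ is a union of its closed faces. As $j\ge k$, every closed face contains a vertex.

At a vertex $u\in T$ exactly $k$ of these functions vanish, say $\phi_1,\dots,\phi_k$. We call them \emph{tight} and use them as coordinates centred at $u$. Of the two edges leaving $u$ along the $a$-th axis, let $e_a$ be the one on which $h$ decreases. In passing from $u$ into $e_a$, only $\phi_a$ changes its sign. Consequently,
\begin{equation}\label{eq:two}
 e_a\subseteq T\quad\text{if the set $V_i$ containing $\phi_a$ has a second tight function.}
\end{equation}

(i) A local minimum $u$ is a vertex, since $h$ is non-constant on every other face. By \eqref{eq:two}, its tight functions lie in $k$ different sets $V_i$. Let $J$ be the set of their indices. For $i\notin J$ the set $T(V_i)$ contains a neighbourhood of $u$, so $T$ and $T_J$ agree near $u$.

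(ii) If $h$ is bounded below on a component of $T$, then it attains its minimum there. Otherwise the component meets $\{h=-L\}$, because it contains a vertex.

(iii) We first show that $T$ has at most one bounded component. Let $\Psi=\prod_{i=1}^k\conv V_i$. For $\psi\in\Psi$, let $Z(\psi)$ be the common zero set of the $k$ entries of $\psi$, so that $T=\bigcup_\psi Z(\psi)$. Suppose that $C$ is a bounded component, and put $\Psi_C=\{\psi:Z(\psi)\cap C\ne\emptyset\}$. This set is non-empty and closed. If $\psi\in\Psi_C$, then the flat $Z(\psi)$ lies in $C$, and so is a point. Thus $\psi$ is a non-singular linear system. Every nearby system in $\Psi$ has a nearby solution, which lies in $T$ and hence in $C$. So $\Psi_C$ is also open. Therefore $\Psi_C=\Psi$ and $T=C$.

Next, define a graph $G$. Its nodes are the vertices of the arrangement that lie in $T$, and an extra node $-\infty$. Its edges are the bounded edges of the arrangement that lie in $T$, and the rays of the arrangement in $T$ on which $h$ decreases; each such ray ends at $-\infty$. The graph of a pointed polyhedron is connected, and intersecting closed faces share a vertex. So the vertices in one component of $T$ lie in one component of $G$. If that component of $G$ avoids $-\infty$, then the component of $T$ is either bounded or contains a ray on which $h$ increases. It follows that
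\begin{equation}\label{eq:graph}
 G\text{ has at most }2+\beta(T\cap\{h=L\})\text{ components.}
\end{equation}

Now build $G$ by starting from $-\infty$ and adding the vertices in order of increasing height. Each vertex $u$ comes with those edges $e_a$ that lie in $T$; we call these its \emph{down-edges}. A local minimum has no down-edges, so it creates a new component. We claim that the number of components can drop only at a saddle, and only by one. Then $G$ has at least $1+\lambda(T)-s$ components, and (iii) follows from \eqref{eq:graph}.

Let $e_a$ and $e_b$ be down-edges at $u$, and let $F$ be the two-dimensional face between them. If $F\subseteq T$, then the lower ends of $e_a$ and $e_b$ are already connected when $u$ is added. Indeed, $u$ is the highest point of $F$, and the rest of the boundary of $F$ joins the two ends, passing through $-\infty$ if $F$ is unbounded.

If $F\not\subseteq T$, call the pair $\{a,b\}$ \emph{bad}, and choose $i$ with $F\not\subseteq T(V_i)$. Then $\phi_a\in V_i$, for otherwise the functions in $V_i$ would have the same signs inside $F$ as inside $e_b$. Likewise $\phi_b\in V_i$. There is no third tight function in $V_i$, since it would vanish on $F$. So distinct bad pairs are disjoint.

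A complete graph on three or more nodes stays connected when a matching is removed. Hence the number of components can drop at $u$ only if $u$ has exactly two down-edges $e_a,e_b$ and these form a bad pair. The drop is then at most one. Let $V_i$ contain $\phi_a$ and $\phi_b$. By \eqref{eq:two}, the other $k-2$ tight functions lie in $k-2$ different sets $V_l$ with $l\ne i$. Let $i'$ be the one index left over.

If $\phi_r$ is the tight function in one of these sets $V_l$, then near $u$ membership in $T(V_l)$ depends only on the sign of $\phi_r$. The sign that makes $h$ decrease is forbidden, as $e_r$ is not a down-edge. Therefore $u$ is a local minimum on $T_{[k]\setminus\{i,i'\}}\cap\{\phi_a=\phi_b=0\}$. Since $u\in T\subseteq T(V_{i'})$, it is a saddle.
\end{proof}

When the $V_i$ are random, a saddle has to lie in a set $T(V_{i'})$ that played no part in locating it. This makes saddles rare.

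\begin{lemma}\label{lem:expect}
Let $d\ge2$, $0<\veps\le1/(2d^4)$ and $0\le k\le d$. Let $\Phi_1,\dots,\Phi_j$ be disjoint parts of a generic family on a $k$-dimensional space $A$. Let $V_i\subseteq\Phi_i$ be independent random non-empty sets of size at most $d+1$, and suppose that $\Pr[u\in T(V_i)]\le\veps$ for all $u\in A$ and all $i$.
\begin{enumerate}
\item[$(a_k)$] If $j=k$, then $\E\lambda(T)\le2$ for every height function.
\item[$(b_k)$] If $k<j\le d+1$, then $\E\beta(T)\le2\sum_{l=0}^k\binom jl\veps^{j-l}\le3j\veps$.
\end{enumerate}
\end{lemma}
\begin{proof}
The last inequality holds because the sum is at most $(1+\veps)^j-1$ and $j\veps<1/10$. For the rest we use induction on $k$. If $k=0$, then $A$ is a point and both claims are clear. Let $k\ge1$.

For $(a_k)$ we count saddles, which exist only if $k\ge2$. Choose $i$ and $i'$, condition on $V_i$, and choose $\{\phi,\phi'\}\subseteq V_i$. By $(a_{k-2})$ on the flat $\{\phi=\phi'=0\}$, the expected number of local minima in the definition of a saddle is at most $2$. These points are independent of $V_{i'}$, so each lies in $T(V_{i'})$ with probability at most $\veps$. Thus
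\[
 \E s\le k(k-1)\binom{d+1}2\cdot2\veps\le d^4\veps.
\]
Lemma~\ref{lem:sweep}(iii), with $(b_{k-1})$ applied on $\{h=L\}$, gives $\E\lambda(T)\le1+d^4\veps+3d\veps\le2$.

For $(b_k)$, fix $J$ of size $k$. By $(a_k)$ and independence, the expected number of local minima on $T_J$ that lie in all the other sets $T(V_i)$ is at most $2\veps^{j-k}$. So $\E\lambda(T)\le2\binom jk\veps^{j-k}$ by Lemma~\ref{lem:sweep}(i). Now use Lemma~\ref{lem:sweep}(ii), with $(b_{k-1})$ applied on $\{h=-L\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:helly}]
If finitely many compact sets have no transversal, then neither do their sufficiently small neighbourhoods. So, without harming the hypothesis, we may replace each possible value of each $K_i$ by a simplex that contains it in the interior. We choose the coordinates of all the new vertices to be algebraically independent. A transversal of the old simplices can be tilted to a non-vertical transversal of the new ones.

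For a vertex $p$, define an affine function on $A=\R^d$ by
\[
 \phi_p(u)=u_1p_1+\dots+u_{d-1}p_{d-1}+u_d-p_d.
\]
These functions form a generic family. Let $V_i$ consist of the functions that correspond to the vertices of $K_i$. The hyperplane $x_d=u_1x_1+\dots+u_{d-1}x_{d-1}+u_d$ meets $K_i$ if and only if $u\in T(V_i)$. By $(b_d)$, we have $\Pr[T\ne\emptyset]\le\E\beta(T)\le3(d+1)\veps$.
\end{proof}

\paragraph{Choosing the subsets.}
Let $X_1,\dots,X_m$ be in general position. Surround all the points by disjoint balls of a common radius, so small that no $d+1$ of the balls have a transversal. Let $\mu_i$ be the uniform probability measure on the balls around the points of $X_i$. Put
\[
 \veps=\frac1{10d^3\binom md}\le\frac1{2d^4}.
\]
Let $K_1,\dots,K_m$ be independent random simplices given by Lemma~\ref{lem:simplex} for $\mu_1,\dots,\mu_m$.

For a set $I\subseteq[m]$ of size $d+1$, consider the event that the $K_i$ with $i\in I$ have a transversal. Its probability is at most $3(d+1)\veps$ by Lemma~\ref{lem:helly}. It is mutually independent of the events indexed by sets disjoint from $I$. At most $(d+1)\binom md$ index sets meet $I$, including $I$ itself. Since
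\[
 e\cdot3(d+1)\veps\cdot(d+1)\binom md=\frac{3e(d+1)^2}{10d^3}<1,
\]
the Lov\'asz Local Lemma \cite[Corollary 5.1.2]{as} provides an outcome in which no $d+1$ of the simplices have a transversal.

Let $Y_i$ be the set of points of $X_i$ whose balls meet $K_i$. Then
\[
 \frac{|Y_i|}{|X_i|}\ge\mu_i(K_i)\ge\Bigl(\frac{\veps}{8d^2}\Bigr)^d=(80d^5)^{-d}\binom md^{-d}.
\]
Given $y_i\in Y_i$ for $i\in I$, move each $y_i$ within its ball to a point of $K_i$. By Lemma~\ref{lem:criterion} for the balls, this preserves the orientation. By the same lemma for the simplices, the resulting orientation depends only on $I$. So $Y_1,\dots,Y_m$ have the same-type property.

\section{Proof of Theorem \ref{thm:main}: the upper bound}

Put $n=m-1$, and take points $p_1,\dots,p_n\in\R^d$ with algebraically independent coordinates. They span $\binom nd$ hyperplanes. Let $N$ be the number of open cells of this arrangement. Set $X_i=\{p_i\}$ for $i\le n$. Let $X_m$ contain one point from each cell, chosen so that the family is in general position.

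If non-empty sets $Y_i\subseteq X_i$ have the same-type property, then $Y_i=\{p_i\}$ for $i\le n$. So none of the hyperplanes separates two points of $Y_m$, and $|Y_m|=1$. Therefore
\begin{equation}\label{eq:cells}
 c(m,d)\le1/N.
\end{equation}

For fixed $d$, the fact that $N$ has order $n^{d^2}$ is familiar from the enumeration of order types \cite{gp}. We need bounds that are uniform in $d$, and we give one for large $n$ and one for small $n$. The criterion used in the first proof is a special case of Athanasiadis's description of generic discriminantal arrangements \cite{ath}; see also \cite{knt}.

\begin{lemma}\label{lem:large}
If $(n/d)^d\ge25d^6$, then $N\ge\frac1{2\,d!}\binom nd^d$.
\end{lemma}
\begin{proof}
For a $d$-set $S\subseteq[n]$, let $f_S(x)$ be the determinant with rows $(1,x)$ and $(1,p_i)$ for $i\in S$. Call a sequence $S_1,\dots,S_d$ of $d$-sets \emph{good} if $|\bigcap_{j\in I}S_j|\le d-|I|$ whenever $|I|\ge2$. We claim that, for a good sequence, $f_{S_1},\dots,f_{S_d}$ have a unique common zero, and no other $f_S$ vanishes there.

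The claim says that certain integer polynomials in the coordinates of the $p_i$ are non-zero. So it suffices to verify it for one configuration of our choice. Take as the points the rows of an $n\times d$ matrix whose $(i,j)$ entry is $0$ for $i\in S_j$, and whose other entries are algebraically independent. By the Frobenius--K\"onig theorem, a $d\times d$ submatrix is singular only if it contains an $a\times b$ block of zeros with $a+b=d+1$. Goodness rules out $b\ge2$, and $b=1$ means that the set of rows is some $S_j$. Hence $f_S(0)\ne0$ for all other $S$.

In the submatrix with rows $S_j$, replace the zero column $j$ by a column of ones. Distinct non-zero terms of the determinant are still distinct monomials, and there is no longer such a block of zeros. So the new matrix is non-singular, and $f_{S_j}$ is a non-zero multiple of $x_j$. This proves the claim.

Thus every good sequence gives a vertex that lies on exactly $d$ hyperplanes, and each vertex arises from at most $d!$ sequences. In a fixed generic direction, each such vertex is the unique lowest point of the closure of some cell. It remains to show that a uniformly random sequence is good with probability at least $1/2$.

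Let $1\le b\le d-1$, $a=d-b$ and $t=\min(a,b)$, so that $ab\ge td/2$. The probability that some $b+1$ of the sets share $a$ elements is at most
\[
 \binom d{b+1}\binom da\Bigl(\frac dn\Bigr)^{ab}\le d^{2t+1}\Bigl(\frac dn\Bigr)^{td/2}\le d\,(5d)^{-t}.
\]
Each $t\ge1$ occurs for at most two values of $b$. So the total is at most $2d/(5d-1)<1/2$.
\end{proof}

\begin{lemma}\label{lem:small}
If $n>d$, then $N\ge(d/n)^{d^2}\binom{n-1}d^d$.
\end{lemma}
\begin{proof}
Put $k=n-d-1$. Consider $k+r$ vectors in $\R^r$, every $r$ of which are independent. We show by induction on $r$ that the linear hyperplanes they span cut $\R^r$ into at least $2\prod_{i=1}^{r-1}\binom{k+i}i$ regions.

This is clear for $r=1$. For $r>1$, let $w$ be the last vector. The hyperplanes through $w$ are the preimages of those spanned by the other vectors in $\R^r/\R w$, to which the induction hypothesis applies. In each of their regions take a generic line parallel to $w$. It crosses the remaining $\binom{k+r-1}{r-1}$ hyperplanes at distinct points, which completes the induction.

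Apply this to the vectors $(1,p_i)\in\R^{d+1}$. Of any two opposite regions, at least one meets the hyperplane on which the first coordinate is $1$. Hence
\[
 N\ge\prod_{i=1}^d\binom{k+i}i=\binom{k+d}d^d\prod_{l=2}^d\Bigl(1+\frac kl\Bigr)^{-(l-1)}.
\]
The lemma follows, since $(1+k/l)^{l-1}\le(1+k/d)^d\le(n/d)^d$ for $l\le d$.
\end{proof}

The upper bound in Theorem~\ref{thm:main} is trivial for $m=d+1$, so let $m\ge d+2$. Use Lemma~\ref{lem:large} if $(n/d)^d\ge25d^6$, and Lemma~\ref{lem:small} otherwise. In both cases
\[
 N^{1/d}\ge\frac1{25d^6}\binom{m-2}d\ge\frac1{40d^8}\binom md,
\]
because $\binom md\big/\binom{m-2}d\le\binom{d+2}2\le\frac32d^2$. By \eqref{eq:cells}, the proof is complete.

\paragraph{Remark.}
Replacing points by small clouds, as in \cite[Lemma 5]{bukh}, makes all the $X_i$ equally large without changing the constant. It does not make them equal as sets. So the construction does not apply to the variant in which the $Y_i$ are disjoint subsets of one large set. For that variant we leave open the gap between the exponents $d$ and $d^2$.

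\section{Few sets in high dimension}

Let $\sigma$ be the uniform probability measure on the sphere $S^d$, and let $\kappa(\theta)$ be the measure of a cap of angular radius $\theta$. The spherical isoperimetric inequality (see \cite{flm}) states that the closed $\rho$-neighbourhood of a non-empty closed set of measure $\kappa(\theta)$ has measure at least $\kappa(\theta+\rho)$. We also need the estimate
\begin{equation}\label{eq:cap}
 \kappa(\theta)\le\tfrac12\sin^d\theta\qquad\text{for }0\le\theta\le\pi/2.
\end{equation}
To see it, write the area of the cap as $\int_{|y|\le\sin\theta}(1-|y|^2)^{-1/2}\,dy$ with $y\in\R^d$, substitute $y=z\sin\theta$, and compare with the hemisphere.

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Identify $\R^d$ with an open hemisphere by central projection, and let $\mu=2\sigma$ be the resulting probability measure on $\R^d$. Suppose that non-empty compact convex sets $K_1,\dots,K_{d+1}$ have no transversal. Then every great sphere misses one of them. So for some $i$ the set
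\[
 U=\{u\in S^d:\langle u,x\rangle<0\text{ for all }x\in K_i\}
\]
has $\sigma(U)\ge1/(2d+2)$. Write $\sigma(K_i)=\kappa(\theta)$ with $\theta\le\pi/2$. The set $U$ avoids the closed $\pi/2$-neighbourhood of $K_i$. By the isoperimetric inequality and \eqref{eq:cap},
\[
 \frac1{2d+2}\le\kappa(\pi/2-\theta)\le\tfrac12\cos^d\theta.
\]
Using \eqref{eq:cap} again, we get $\mu(K_i)\le\sin^d\theta\le(1-(d+1)^{-2/d})^{d/2}$.

Ranga Rao \cite{rao} proved that, for an absolutely continuous measure, the empirical measures of independent samples almost surely converge to it uniformly over convex sets. So for each $\delta>0$ there are $X_1,\dots,X_m$ in general position with $|X_i\cap K|\le(\mu(K)+\delta)|X_i|$ for all compact convex $K$. If non-empty $Y_i\subseteq X_i$ have the same-type property, then by Lemma~\ref{lem:criterion} the previous paragraph applies to $\conv Y_1,\dots,\conv Y_{d+1}$. Letting $\delta\to0$ gives the first inequality of the theorem. The second follows from $1-e^{-x}\le x$.
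\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Put $B=\binom md>d$ and $\ell=\ln(1/c(m,d))$. Theorem~\ref{thm:main} gives
\[
 |\ell-d\ln B|\le14d\ln d.
\]
So $\ell\le15d\ln B$ always, and $\ell\ge\frac12d\ln B$ if $B\ge d^{28}$. Theorem~\ref{thm:few} gives $\ell\ge\alpha d\ln d$ with an absolute constant $\alpha>0$, which covers the case $B<d^{28}$.

For the last assertion, note that $B\ge\max\bigl(m-d,(d/s)^s\bigr)$ for every positive integer $s\le m-d$. Hence $\ln B/\ln d\to\infty$ as $m-d\to\infty$, uniformly in $d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ak}
{\sc Alon, N., and Kalai, G.}
Bounding the piercing number.
{\em Discrete Comput. Geom. 13} (1995), 245--256.

\bibitem{as}
{\sc Alon, N., and Spencer, J.~H.}
{\em The probabilistic method}, fourth ed. Wiley, 2016.

\bibitem{ath}
{\sc Athanasiadis, C.~A.}
The largest intersection lattice of a discriminantal arrangement.
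{\em Beitr\"age Algebra Geom. 40} (1999), 283--289.

\bibitem{banchoff}
{\sc Banchoff, T.}
Critical points and curvature for embedded polyhedra.
{\em J. Differential Geom. 1} (1967), 245--256.

\bibitem{bv}
{\sc B\'ar\'any, I., and Valtr, P.}
A positive fraction Erd\H{o}s--Szekeres theorem.
{\em Discrete Comput. Geom. 19} (1998), 335--342.

\bibitem{bukh}
{\sc Bukh, B., and Vasileuski, A.}
New bounds for the same-type lemma.
{\em Electron. J. Combin. 31}, 2 (2024), P2.60. arXiv:2309.10731.

\bibitem{clarkson}
{\sc Clarkson, K.~L.}
A randomized algorithm for closest-point queries.
{\em SIAM J. Comput. 17} (1988), 830--847.

\bibitem{fan}
{\sc Fan, K.}
Minimax theorems.
{\em Proc. Nat. Acad. Sci. U.S.A. 39} (1953), 42--47.

\bibitem{flm}
{\sc Figiel, T., Lindenstrauss, J., and Milman, V.~D.}
The dimension of almost spherical sections of convex bodies.
{\em Acta Math. 139} (1977), 53--94.

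\bibitem{fps}
{\sc Fox, J., Pach, J., and Suk, A.}
A polynomial regularity lemma for semialgebraic hypergraphs and its applications in geometry and property testing.
{\em SIAM J. Comput. 45} (2016), 2199--2223.

\bibitem{gp}
{\sc Goodman, J.~E., and Pollack, R.}
Upper bounds for configurations and polytopes in $\R^d$.
{\em Discrete Comput. Geom. 1} (1986), 219--227.

\bibitem{knt}
{\sc Koizumi, H., Numata, Y., and Takemura, A.}
On intersection lattices of hyperplane arrangements generated by generic points.
arXiv:1009.3676.

\bibitem{partition}
{\sc Matou\v{s}ek, J.}
Efficient partition trees.
{\em Discrete Comput. Geom. 8} (1992), 315--334.

\bibitem{lectures}
{\sc Matou\v{s}ek, J.}
{\em Lectures on discrete geometry}. Springer, 2002.

\bibitem{ms}
{\sc Mirzaei, M., and Suk, A.}
A positive fraction mutually avoiding sets theorem.
{\em Discrete Math. 343} (2020), 111730.

\bibitem{rao}
{\sc Ranga Rao, R.}
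Relations between weak and uniform convergence of measures with applications.
{\em Ann. Math. Statist. 33} (1962), 659--680.

\bibitem{rubin1}
{\sc Rubin, N.}
Improved bounds for point selections and halving hyperplanes in higher dimensions.
arXiv:2403.00412.

\bibitem{rubin2}
{\sc Rubin, N.}
An efficient regularity lemma for semi-algebraic hypergraphs.
arXiv:2407.15518.

\end{thebibliography}
\end{document}
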